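# The Unitary Almost Mathieu Operator at Every Phase

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spectral type of the unitary almost Mathieu operator in the subcritical and critical regimes without excluding any phase or any irrational frequency. The spectrum is purely absolutely continuous in the subcritical regime. It is purely singular continuous in the critical regime, including the corner where both coupling constants equal one. This confirms two conjectures of Cedzich, Fillman and Ong. We also show that, for all couplings and every irrational frequency, the spectrum has Lebesgue measure $4|\arcsin\lambda_1-\arcsin\lambda_2|$.

## 1. Introduction

A discrete-time quantum walk describes a particle with an internal degree of freedom that hops on a lattice. Its long-time behavior is governed by the spectral type of a unitary operator. Cedzich, Fillman and Ong [CFO] derived the *unitary almost Mathieu operator* (UAMO) from a two-dimensional walk in a uniform magnetic field. It depends on two coupling constants $\lambda_1,\lambda_2$, a frequency and a phase.

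Their main theorem describes a phase transition. For almost every frequency and phase, the spectrum is absolutely continuous when $\lambda_1>\lambda_2$ and pure point when $\lambda_1<\lambda_2$. When $0<\lambda_1=\lambda_2<1$ and the frequency is irrational, it is singular continuous for all but countably many phases. At $\lambda_1=\lambda_2=1$ this was known for almost every phase [FOZ].

Later work made the supercritical statement arithmetic [Y1, Y2] and showed that it cannot hold for every phase [CF]. The open gaps have been classified [CL, BFL]. For Diophantine frequencies, almost reducibility gives a route to absolute continuity at every phase; see [LDZ] and, for a mosaic variant of the model, [CFLOZ].

The authors of [CFO] conjectured that neither the subcritical nor the critical statement has exceptions. We prove both conjectures. For the self-adjoint almost Mathieu operator (AMO), the corresponding theorems are due to Avila [A] and Jitomirskaya [J2].

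The first ingredient is a gauge in which the dual of the critical walk is singular. The idea of exploiting such a singularity comes from the AMO [BJK, J2]. It is noted in [CFO] that the gauge used there did not yield results for the UAMO. We use a gauge that depends on the coupling, together with a second one when both couplings equal one. An eigenvector would then exhibit a circle map of nonzero degree as a coboundary, which is impossible.

The second ingredient expresses the indicator function of the spectrum as a signed sum of four spectral shift functions attached to reflections. Parity arguments for the measure of the AMO spectrum go back to Thouless [T] and Avron, van Mouche and Simon [AvMS]. Gorodetski and Kleptsyn [GK] recently turned them into a formula with four reflected traces, and ours is a unitary counterpart. We derive it directly at irrational frequencies, from duality and the integrality of spectral shifts in gaps.

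For exponentially Liouville frequencies, this formula shows that the spectrum has positive upper density at each of its points. A theorem of Poltoratski and Remling [PR] then excludes singular spectrum at all phases at once. For the remaining frequencies, we pass from almost every phase to every phase by expanding the spectral measure in a Fourier series in the phase. Neither case uses KAM theory or the almost reducibility theorem.

Section 2 states the results, and Section 3 collects facts about transfer matrices and duality. Section 4 treats the critical regime and Section 5 the measure of the spectrum. Section 6 proves a localization estimate, and Section 7 treats the subcritical regime.

## 2. Model and Results

### 2.1. Setting

Let $\mathscr H=\ell^2(\mathbb Z)\otimes\mathbb C^2$ with basis $\delta_n^\pm$, let $\mathbb T=\mathbb R/\mathbb Z$, and put $\lambda'=\sqrt{1-\lambda^2}$. For $\lambda_1,\lambda_2\in[0,1]$ and $x_n=2\pi(\theta+n\Phi)$, the UAMO is $W_{\lambda_1,\lambda_2,\Phi,\theta}=S_{\lambda_1}Q$. Here
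$$
S_\lambda\delta_n^\pm=\lambda\delta_{n\pm1}^\pm\pm\lambda'\delta_n^\mp,\qquad
Q_n=\begin{bmatrix}\lambda_2\cos x_n+i\lambda_2'&-\lambda_2\sin x_n\\ \lambda_2\sin x_n&\lambda_2\cos x_n-i\lambda_2'\end{bmatrix},
$$
and $Q$ acts at site $n$ by $Q_n$. For irrational $\Phi$ the spectrum $\Sigma=\Sigma_{\lambda_1,\lambda_2,\Phi}$ does not depend on $\theta$. If $q_i$ are the continued fraction denominators of $\Phi$, we set
$$\beta(\Phi)=\limsup_{i\to\infty} \frac{\log q_{i+1}}{q_i}.$$
We write $|\cdot|$ for arc length on $\partial\mathbb D$ and $\|\cdot\|_{\mathbb T}$ for the distance to $\mathbb Z$. For an operator $T$ on $\mathscr H$, $T(m,n)$ is its $2\times2$ block between the sites $m$ and $n$.

### 2.2. Results

**Theorem 2.1.** *Let $\lambda_1,\lambda_2\in[0,1]$.*

*(a) If $\lambda_1>\lambda_2$, then $W_{\lambda_1,\lambda_2,\Phi,\theta}$ has purely absolutely continuous spectrum for every $\Phi$ and every $\theta$.*

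*(b) If $0<\lambda_1=\lambda_2\le1$, then $W_{\lambda_1,\lambda_2,\Phi,\theta}$ has purely singular continuous spectrum for every irrational $\Phi$ and every $\theta$.*

*(c) For every irrational $\Phi$,*
$$|\Sigma_{\lambda_1,\lambda_2,\Phi}|=4\,|\arcsin\lambda_1-\arcsin\lambda_2| .$$

**Remark 2.2.**

(a) Parts (a) and (b) are the statements conjectured in [CFO, Remark 2.3(h) and (d)]. They remove the exceptional sets from [CFO, Theorem 2.2(a), (e), (f)].

(b) Part (c) is the analogue of the Aubry–André formula. Its case $\lambda_1=\lambda_2$ is the zero-measure statement of [CFO, Theorem 2.2(d)].

(c) We do not determine the spectral type at every phase when $\lambda_1<\lambda_2$. There the answer depends on the arithmetic of both $\Phi$ and $\theta$. To our knowledge, a criterion covering all joint resonances is not known even for the AMO; see [HW, Liu].

Part (a) rests on two results, one for each range of $\beta$.

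**Theorem 2.3.** *If $\lambda_1>\lambda_2$ and $\beta(\Phi)>0$, then $\Sigma$ is weakly homogeneous. That is, for every $e^{i\omega_0}\in\Sigma$,*
$$\limsup_{h\downarrow0}\,h^{-1}\big|\Sigma\cap\{e^{i\omega}:|\omega-\omega_0|<h\}\big|>0 .$$

**Theorem 2.4.** *If $0<\lambda_1<\lambda_2\le1$ and $\beta(\Phi)=0$, there are $C,\gamma>0$ such that*
$$\int_{\mathbb T}\sup_{\|f\|_\infty\le1}\big\|f(W_{\lambda_1,\lambda_2,\Phi,\theta})(m,0)\big\|\,d\theta\le Ce^{-\gamma|m|}\qquad(m\in\mathbb Z).$$

### 2.3. Connection to CMV Matrices

Let $(u\psi)_n=\psi_{n-1}$ and $(v\psi)_n=e^{ix_n}\psi_n$, so that $vu=e^{2\pi i\Phi}uv$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. For a unitary $w$, define the self-adjoint unitaries
$$
X_\lambda(w)=\lambda(\operatorname{Im}w)\sigma_1+\lambda(\operatorname{Re}w)\sigma_2+\lambda'\sigma_3,\qquad
Y_\lambda(w)=-\lambda(\operatorname{Im}w)\sigma_1+\lambda'\sigma_2+\lambda(\operatorname{Re}w)\sigma_3 ,
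$$
and set
$$V_\theta=V_{\lambda_1,\lambda_2,\Phi,\theta}=XY,\qquad X=X_{\lambda_1}(u),\quad Y=Y_{\lambda_2}(v).$$
Write $W=(S_{\lambda_1}\sigma_1)(\sigma_1Q)$. Conjugation by the multiplication operator $i^n$ then turns $W_{\lambda_1,\lambda_2,\Phi,\theta+1/4}$ into $-V_\theta$. It therefore suffices to prove our results for $V_\theta$, and from now on $\Sigma$ denotes its spectrum.

Put $\mathbf e_{2n}=\delta_n^+$ and $\mathbf e_{2n+1}=\delta_n^-$. Then $Y$ (for even $m$) and $X$ (for odd $m$) are direct sums of blocks
$$\Theta(\alpha_m,\rho_m)=\begin{bmatrix}\alpha_m&\rho_m\\ \bar\rho_m&-\alpha_m\end{bmatrix}$$
acting on $\mathbf e_m,\mathbf e_{m+1}$, where
$$
\alpha_{2n}=\lambda_2\cos x_n,\quad\rho_{2n}=-\lambda_2\sin x_n-i\lambda_2',\qquad \alpha_{2n+1}=-\lambda_1',\quad\rho_{2n+1}=i\lambda_1 .
$$
Conjugation by a diagonal unitary, called a *gauge transformation*, changes the phases of the $\rho_m$ at will. Thus $V_\theta$ is equivalent to an extended CMV matrix with real Verblunsky coefficients $\alpha_m$.

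We use the following facts. Let $f_+(z,m)$ and $f_-(z,m)$ be the Schur functions with parameters $(\alpha_m,\alpha_{m+1},\dots)$ and $(-\alpha_{m-1},-\alpha_{m-2},\dots)$, respectively.

**(F1)** Let $\mathcal C$ be the half-line CMV matrix with coefficients $\alpha_m,\alpha_{m+1},\dots$, with its two factors in either order, and let $\delta$ be its first basis vector. Then $\langle\delta,\frac{\mathcal C+z}{\mathcal C-z}\delta\rangle=\frac{1+zf_+}{1-zf_+}$. On the whole line, $\langle\mathbf e_m,\frac{V+z}{V-z}\mathbf e_m\rangle=\frac{1+zf_+f_-}{1-zf_+f_-}$. See [S, BRZ].

**(F2)** The operator $V$ is *reflectionless* on $E\subset\partial\mathbb D$ if $zf_+(z,m)=\overline{f_-(z,m)}$ a.e. on $E$ for all $m$. Every right limit of a half-line CMV matrix is reflectionless on the essential support of the absolutely continuous part of that matrix [BRZ, Theorem 1.4]. In particular, periodic CMV matrices with $|\alpha_m|<1$ are reflectionless on their spectra.

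**(F3)** For ergodic coefficients with $\sup|\alpha_m|<1$, that essential support is almost surely the zero set of the Lyapunov exponent [S, Section 10.11].

**(F4)** If $\sup|\alpha_m|<1$, the singular part of the spectral measures gives no weight to the set of $z\in\partial\mathbb D$ at which the transfer matrices are bounded [GDO].

## 3. Transfer Matrices and Duality

### 3.1. Transfer matrices

Suppose $\lambda_1>0$, $|z|=1$ and $V_\theta\psi=z\psi$. Index $\psi$ by the basis $\mathbf e_m$, and put $\Psi_n=(\psi_{2n},(Y\psi)_{2n})^\top$. Solving the equations one block at a time gives
$$c(\theta+n\Phi)\Psi_{n+1}=B_z(\theta+n\Phi)\Psi_n,\tag{3.1}$$
where
$$
c(\theta)=\lambda_1(\lambda_2'-i\lambda_2\sin2\pi\theta),\qquad B_z(\theta)=N(-\lambda_1',z)\,N(\lambda_2\cos2\pi\theta,1),\qquad N(\alpha,z)=\begin{bmatrix}-\alpha&z^{-1}\\ z&-\alpha\end{bmatrix}.
$$
We have $\det B_z=|c|^2$ and $B_z^*\sigma_3B_z=|c|^2\sigma_3$, so $A_z=B_z/|c|\in\mathrm{SU}(1,1)$.

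Up to a sign, a constant conjugation and the substitutions $z\to-z$ and $\theta\to\theta+\frac14$, this is the normalized cocycle of [CFO]. By [CFO, Theorem 2.9 and Corollary 2.10], for irrational $\Phi$ and $z\in\Sigma$ its Lyapunov exponent is
$$L=\max\Big\{0,\ \log\frac{\lambda_2(1+\lambda_1')}{\lambda_1(1+\lambda_2')}\Big\}.\tag{3.2}$$
If $\lambda_1>\lambda_2$, the cocycle is moreover *subcritical* for $z\in\Sigma$: the exponent of $A_z(\cdot+iy)$ vanishes for all small $|y|$. Jensen's formula gives $\int\log|c|=\log(\lambda_1(1+\lambda_2')/2)$.

We also use Furman's upper bound [F], which does not need invertibility. If a continuous cocycle $M$ over an irrational rotation has exponent $L(M)$, then its iterates satisfy
$$\sup_\theta\|M^n(\theta)\|\le C_\varepsilon e^{(L(M)+\varepsilon)n}\qquad(n\ge0).\tag{3.3}$$
This follows from a strict inequality at one value of $n$. Hence, for fixed $\varepsilon$, it persists under small perturbations of $M$ and of the frequency.

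**Lemma 3.1.** *Let $\Phi$ be irrational, $\lambda_2\le\lambda_1$, $\lambda_1>0$ and $\lambda_2<1$. Then $V_\theta$ is reflectionless on $\Sigma$ for every $\theta$.*

*Proof.* The coefficients are ergodic over $\mathbb T\times\mathbb Z_2$. By (3.2) and (F3), for some phase the half-line matrix has $\Sigma$ in the essential support of its absolutely continuous part. By minimality, every $V_\theta$ is a right limit of that matrix. Now apply (F2). ∎

### 3.2. Aubry–André duality

Let $u,v$ be any unitaries with $vu=e^{2\pi i\Phi}uv$, and put $w_{ab}=e^{i\pi ab\Phi}u^av^b$. For $n\in\mathbb Z$ there is a finite expansion
$$\big(X_{\lambda_1}(u)Y_{\lambda_2}(v)\big)^n=\sum_{a,b}C^n_{ab}\,w_{ab}\tag{3.4}$$
with $2\times2$ matrices $C^n_{ab}$ that depend only on $\lambda_1,\lambda_2,\Phi$.

We call $V^\sharp=V_{\lambda_2,\lambda_1,-\Phi,\theta'}$ the *dual* walk, and mark its objects with $\sharp$. The matrix $K=(\sigma_2+\sigma_3)/\sqrt2$ satisfies $K^2=1$, $K\sigma_1K=-\sigma_1$ and $KX_\lambda(w)K=Y_\lambda(w)$. The pair $(v^\sharp,u^\sharp)$ obeys the same commutation relation as $(u,v)$, and $e^{i\pi ab\Phi}(v^\sharp)^a(u^\sharp)^b=w^\sharp_{ba}$. Therefore
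$$(V^\sharp)^{-1}=K\,X_{\lambda_1}(v^\sharp)Y_{\lambda_2}(u^\sharp)\,K,\qquad (V^\sharp)^{-n}=\sum_{a,b}KC^n_{ab}K\,w^\sharp_{ba}.\tag{3.5}$$
For irrational $\Phi$, the spectrum of $V^\sharp$ is again $\Sigma$. This follows from [CFO, Corollary 2.6], since $(\Phi,\theta)\to(-\Phi,-\theta)$ leaves the $\alpha_m$ unchanged.

### 3.3. Solutions without current

Part (b) below is a known fact about circle cocycles [GLL]. We include its short proof.

**Lemma 3.2.** *Let $\Omega$ be irrational and let $J$ be a Hermitian form of signature $(1,1)$ on $\mathbb C^2$. Let $M$ be a measurable map from $\mathbb T$ to the matrices preserving $J$. Suppose $g$ is measurable, not a.e. zero, and $g(y+\Omega)=M(y)g(y)$ a.e. Then $J(g)$ is a.e. equal to a constant, called the current. If the current is zero, then:*

*(a) $\det M(y)=G(y+\Omega)/G(y)$ for a measurable $G:\mathbb T\to\partial\mathbb D$.*

*(b) If $\det M$ agrees a.e. with a $C^1$ map $h:\mathbb T\to\partial\mathbb D$, then $h$ has degree zero.*

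*Proof.* By ergodicity, $J(g)$ is constant and $g\ne0$ a.e. After a constant change of basis, $J(g)=|g_1|^2-|g_2|^2$.

If $J(g)=0$, then $g=e^{i\gamma}(w,\bar w)^\top$ with $e^{2i\gamma}=G:=g_1g_2/|g_1g_2|$. Write $M=e^{i\varphi}M_0$ with $M_0\in\mathrm{SU}(1,1)$. Since $M_0$ preserves the set of vectors $(w,\bar w)^\top$ and $e^{2i\varphi}=\det M$, we get (a).

For (b), let $h_n(y)=\prod_{l=0}^{n-1}h(y+l\Omega)=G(y+n\Omega)/G(y)$. Then $\int h_n\to1$ along any sequence with $\|n\Omega\|_{\mathbb T}\to0$. If $d$ is the degree of $h$, unique ergodicity gives $h_n'/(nh_n)\to2\pi id$ uniformly. Hence
$$0=\frac1n\int h_n'=2\pi id\int h_n+o(1),$$
and so $d=0$. ∎

## 4. Continuous Spectrum in the Critical Regime

Throughout this section, $\lambda_1=\lambda_2=\lambda\in(0,1]$, $\Phi$ is irrational and $\theta$ is arbitrary. We suppose that $V_\theta\psi=z\psi$ with $0\neq\psi\in\mathscr H$, and derive a contradiction.

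We identify a sequence $\phi\in\ell^2(\mathbb Z)$ with the function $\sum_n\phi_ne^{2\pi iny}$ in $L^2(\mathbb T)$. Then $u$ becomes multiplication by $e^{ik}$, where $k=2\pi y$, and $(v\phi)(y)=e^{2\pi i\theta}\phi(y+\Phi)$.

### 4.1. A singular gauge

The number $-\sin x_n-i\lambda'\cos x_n$ has the same modulus as $\rho_{2n}$. A gauge transformation, which is trivial when $\lambda=1$, therefore keeps $X$ and replaces $Y$ by
$$(\operatorname{Re}v)\tau_1+(\operatorname{Im}v)\tau_2,\qquad \tau_1=\lambda'\sigma_2+\lambda\sigma_3,\quad\tau_2=-\sigma_1 .$$
Together with $\tau_3=\lambda'\sigma_3-\lambda\sigma_2$, these matrices satisfy the Pauli relations. Choose an orthonormal basis of $\mathbb C^2$ in which $\tau_j$ becomes $\sigma_j$. The two factors become
$$\begin{bmatrix}0&v^*\\ v&0\end{bmatrix}\qquad\text{and}\qquad X=\Theta(a,r),$$
where
$$a=\lambda'^2-\lambda^2\cos k,\qquad r=2\lambda\cos\tfrac k2\,\big(\lambda'\cos\tfrac k2+i\sin\tfrac k2\big).$$
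The point of this gauge is that $r$ vanishes at $k=\pi$, so that $1/|r|\notin L^1$.

Let $f=(f_1,f_2)\in L^2(\mathbb T,\mathbb C^2)$ be the transformed eigenvector. The equation $Y\psi=zX\psi$ reads
$$v^*f_2=z(af_1+rf_2),\qquad vf_1=z(\bar rf_1-af_2).$$
Put $g=(f_1,v^*f_2)^\top$. Using $a^2+|r|^2=1$, we obtain
$$g(y+\Phi)=M(y)g(y),\qquad M=\frac{e^{-2\pi i\theta}}{r}\begin{bmatrix}z&-a\\-a&\bar z\end{bmatrix},\qquad\det M=e^{-4\pi i\theta}\,\frac{\bar r}{r}.$$
The matrix $M$ preserves $|g_1|^2-|g_2|^2$. The current $j$ satisfies
$$|j|=\big||f_1|^2-|af_1+rf_2|^2\big|\le2|r|\,(|f_1|^2+|f_2|^2)\quad\text{a.e.}$$
Thus $j/|r|$ is integrable, which forces $j=0$.

If $\lambda<1$, then
$$\frac{\bar r}r=\frac{\lambda'\cos(k/2)-i\sin(k/2)}{\lambda'\cos(k/2)+i\sin(k/2)}$$
is smooth and has degree $-1$. This contradicts Lemma 3.2(b).

If $\lambda=1$, the degree is zero. In that case we integrate $j=0$ to get $\|f_1\|=\|f_2\|$. Since $\tau_3=-\sigma_2$, this says
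$$\langle\psi,\sigma_2\psi\rangle=0.\tag{4.1}$$

### 4.2. The case $\lambda=1$

Multiply $\psi_n\in\mathbb C^2$ by unimodular scalars $d_n$ with $d_n/d_{n-1}=ie^{ix_n}$. This preserves (4.1), and the eigenvalue equation becomes
$$
\cos x_n\,\psi_n^+-\sin x_n\,\psi_n^-=z(vu\psi^-)_n,\qquad-\sin x_n\,\psi_n^+-\cos x_n\,\psi_n^-=z(u^*v^*\psi^+)_n .\tag{4.2}
$$
Adding the squared moduli shows that $|\psi_n^+|^2-|\psi_{n-1}^-|^2$ does not depend on $n$. It is summable, hence zero, and so $\|\psi^+\|=\|\psi^-\|$. For $\phi^\pm=\psi^+\pm i\psi^-$, this identity and (4.1) give
$$\operatorname{Re}\langle\phi^+,\phi^-\rangle=0,\qquad\|\phi^+\|=\|\phi^-\|.\tag{4.3}$$

Put $g=(\phi^+,v^{-2}\phi^-)^\top$ and $\tilde g=v^2g$, so that $\tilde g(y)=e^{4\pi i\theta}g(y+2\Phi)$. Multiply the first equation in (4.2) by $v^*$ and the second by $v$. The result is
$$
g_1+g_2=\zeta\,(g_1-\tilde g_2),\qquad\tilde g_1-\tilde g_2=\kappa\,(g_1+\tilde g_2),\tag{4.4}
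$$
with $\zeta=-ize^{ik}$ and $\kappa=-ize^{-2\pi i\Phi}e^{-ik}$. Solving for $\tilde g$ gives
$$\tilde g=\begin{bmatrix}1&1+\kappa\\0&1\end{bmatrix}\begin{bmatrix}\kappa&0\\1-\bar\zeta&-\bar\zeta\end{bmatrix}g .$$
The determinant $-\kappa\bar\zeta$ has degree $-2$.

Adding the squared moduli in (4.4) gives $|g_1+g_2|^2+|\tilde g_1-\tilde g_2|^2=2|g_1|^2+2|\tilde g_2|^2$. Equivalently, the map $g\mapsto\tilde g$ preserves the form $J(g)=|g_1-g_2|^2-2|g_2|^2$, which has signature $(1,1)$.

Taking $L^2$ norms in the first equation of (4.4) gives $\operatorname{Re}\langle g_1,g_2\rangle=-\operatorname{Re}\langle\phi^+,\phi^-\rangle$. By (4.3), the current is
$$\int J(g)=\|\phi^+\|^2-\|\phi^-\|^2-2\operatorname{Re}\langle g_1,g_2\rangle=0 .$$
This contradicts Lemma 3.2(b) with $\Omega=2\Phi$.

*Proof of Theorem 2.1(b).* We have shown that there are no eigenvalues. Since $|\Sigma|=0$ by [CFO, Theorem 2.2(d)], there is no absolutely continuous spectrum either. ∎

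## 5. The Measure of the Spectrum

### 5.1. Reflections and spectral shifts

In this subsection, $\lambda_1,\lambda_2\in[0,1]$ and $\Phi\in\mathbb R$ are arbitrary. For $j\in\{0,1\}$ and $s=\pm1$, let $V_{j,s}$ be the walk at the phase for which $e^{ix_n}=se^{2\pi i(n-j/2)\Phi}$.

The reflection $\mathcal F_j\delta_n=\delta_{j-n}$ of $\ell^2(\mathbb Z)$ conjugates $u$ to $u^*$ and $v$ to $v^*$. Hence $R_j=\mathcal F_j\otimes\sigma_1$ anticommutes with $X$ and with $Y$, and commutes with $V_{j,s}$. It maps $\mathbf e_m$ to $\mathbf e_{2j+1-m}$. Define
$$t_{j,s}(n)=\sum_m\langle\mathbf e_m,R_jV_{j,s}^n\mathbf e_m\rangle,$$
a sum with finitely many nonzero terms. Since $YV^nY=V^{-n}$ and $YR_jY=-R_j$, we have $t_{j,s}(-n)=-t_{j,s}(n)$.

Put
$$\vartheta_{0,s}=\tfrac\pi2+s\arcsin\lambda_2,\qquad\vartheta_{1,s}=\arcsin\lambda_1 .$$
These angles lie in $[0,\pi]$, and $\cos\vartheta_{j,s}=-\alpha_j$. For a function $\xi$ on $\partial\mathbb D$, write $\hat\xi(n)=\int_0^{2\pi}\xi(e^{i\omega})e^{-in\omega}d\omega$.

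**Lemma 5.1.** *There is a measurable function $\xi=\xi_{j,s}:\partial\mathbb D\to[0,1]$ with the following properties.*

*(a) $\hat\xi(0)=2\vartheta_{j,s}$, and $\hat\xi(n)=i\,t_{j,s}(-n)/n$ for $n\ge1$.*

*(b) $\xi\in\{0,1\}$ a.e. outside the spectrum of $V_{j,s}$.*

*(c) If $\lambda_1>0$ and $\lambda_2<1$, then $\xi=\frac12$ a.e. on any set on which $V_{j,s}$ is reflectionless.*

*Proof.* Write $\vartheta=\vartheta_{j,s}$ and $t=t_{j,s}$. Identify each subspace $\{R_j\psi=\pm\psi\}$ with $\ell^2(\{m\ge j+1\})$ by restriction. On this subspace, the central block $\Theta(\alpha_j,\rho_j)$ reduces to the scalar $-\alpha_j\pm\bar\rho_j$ at $\delta=\mathbf e_{j+1}$.

For $j=0$ the central block belongs to $Y$, and this scalar is $e^{\pm i\vartheta}$. For $j=1$ it belongs to $X$ and acts on $Y\psi$, which has the opposite parity. It then contributes $-\alpha_1\mp\bar\rho_1=e^{\pm i\vartheta}$.

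Let $P$ be the projection onto $\delta$, and let $\mathcal C$ be the half-line matrix obtained by replacing the scalar with $1$. In both cases the two restrictions of $V_{j,s}$ are diagonally conjugate to $\mathcal Ce^{\pm i\vartheta P}$. Therefore
$$t(n)=\operatorname{Tr}\big[(\mathcal Ce^{i\vartheta P})^n-(\mathcal Ce^{-i\vartheta P})^n\big].$$

Let $g(z)=zf_+(z,j+1)$ for $|z|<1$. By (F1), $\langle\delta,z\mathcal C^*(1-z\mathcal C^*)^{-1}\delta\rangle=g/(1-g)$. The formula for a rank-one determinant gives
$$\det\big[(1-ze^{\mp i\vartheta P}\mathcal C^*)(1-z\mathcal C^*)^{-1}\big]=\frac{1-e^{\mp i\vartheta}g}{1-g}.$$
Taking the quotient of these two determinants and expanding the logarithm, we find
$$D(z):=\frac{1-e^{-i\vartheta}g}{1-e^{i\vartheta}g}=\exp\Big(-\sum_{n\ge1}\frac{t(-n)}nz^n\Big).$$
Moreover,
$$|1-e^{i\vartheta}g|^2\,e^{i\vartheta}D=(1+|g|^2)\cos\vartheta-2\operatorname{Re}g+i(1-|g|^2)\sin\vartheta .\tag{5.1}$$
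So the harmonic function $(\vartheta+\arg D)/\pi$, normalized by $\arg D(0)=0$, takes values in $[0,1]$. Let $\xi$ be its boundary function. Comparing series gives (a).

The boundary values of $D$ are finite and nonzero a.e. Outside the spectrum of $V_{j,s}$, the matrix $\mathcal C$ has no essential spectrum, so $|g|=1$ a.e. there. Then (5.1) is real, which gives (b).

Finally, the symmetry $\alpha_{2j-m}=\alpha_m$ gives $f_-(z,j+1)=-(\alpha_j+g)/(1+\alpha_jg)$. The condition $g=\overline{f_-}$ therefore reads $2\operatorname{Re}g+\alpha_j(1+|g|^2)=0$. This says that the real part of (5.1) vanishes, which gives (c). ∎

**Lemma 5.2.** *Almost everywhere on $\partial\mathbb D$,*
$$
\xi_{0,+}+\xi_{0,-}=\xi^\sharp_{0,+}+\xi^\sharp_{0,-},\qquad
\xi_{0,+}-\xi_{0,-}=\xi^\sharp_{1,+}+\xi^\sharp_{1,-},\qquad
\xi^\sharp_{0,+}-\xi^\sharp_{0,-}=\xi_{1,+}+\xi_{1,-}.
$$

*Proof.* The element $\langle\delta_l,\mathcal F_jw_{ab}\delta_l\rangle$ vanishes unless $2l=j-a$, in which case it equals $s^b$. So (3.4) gives the first formula below. The second follows from (3.5), $K\sigma_1K=-\sigma_1$, and the fact that $t^\sharp_{j,s}$ is odd:
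$$
t_{j,s}(n)=\sum_{a\equiv j\,(2),\ b}s^b\operatorname{tr}(\sigma_1C^n_{ab}),\qquad t^\sharp_{j,s}(n)=\sum_{b\equiv j\,(2),\ a}s^a\operatorname{tr}(\sigma_1C^n_{ab}).
$$
Hence the three identities hold with $t$ in place of $\xi$. By inspection they also hold with $\vartheta$ in place of $\xi$. By Lemma 5.1(a), the two sides of each identity are real functions with the same Fourier coefficients for $n\ge0$. ∎

### 5.2. The indicator function of the spectrum

For $\Phi\in\mathbb R$, define
$$\eta_\Phi=\xi_{1,+}+\xi_{1,-}-\xi_{0,+}+\xi_{0,-}.$$

**Proposition 5.3.** *Under the hypotheses of Lemma 3.1, $\eta_\Phi=\mathbf 1_\Sigma$ a.e.*

*Proof.* On $\Sigma$, all four terms equal $\frac12$ by Lemmas 3.1 and 5.1(c). Thus $\eta_\Phi=1$ there.

Put $d=\xi_{0,+}-\xi_{0,-}$ and $d^\sharp=\xi^\sharp_{0,+}-\xi^\sharp_{0,-}$. The last two identities of Lemma 5.2 give $d\ge0$, $d^\sharp\ge0$ and $\eta_\Phi=d^\sharp-d$. Outside $\Sigma$, all the spectral shifts are $0$ or $1$, so $d,d^\sharp\in\{0,1\}$. By the first identity, $d$ and $d^\sharp$ have the same parity. Hence $d=d^\sharp$, and $\eta_\Phi=0$ outside $\Sigma$. ∎

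*Proof of Theorem 2.1(c).* Under the hypotheses of Lemma 3.1,
$$|\Sigma|=\hat\eta_\Phi(0)=4\arcsin\lambda_1-4\arcsin\lambda_2 .$$
The case $\lambda_1<\lambda_2$ follows by duality. If $\lambda_1=\lambda_2=0$, then $\Sigma=\{\pm i\}$. If $\lambda_1=\lambda_2=1$, then $|\Sigma|=0$ by [FOZ]. ∎

We record how $\eta_\Phi$ depends on the frequency. The sum $t_{j,s}(n)$ has $O(|n|)$ nonzero terms. Each term involves only sites at distance $O(|n|)$ from the origin, so its derivative in $\Phi$ is $O(n^2)$. By Lemma 5.1(a),
$$|\hat\eta_\Phi(n)-\hat\eta_{\Phi'}(n)|\le Cn^2|\Phi-\Phi'|\qquad(n\in\mathbb Z).\tag{5.2}$$

## 6. Localization in the Supercritical Region

We use Jitomirskaya's interpolation argument [J1], which Yang adapted to the UAMO [Y1, Y2]. We need a bound in expectation, like the one of Jitomirskaya and Krüger [JK] for the AMO, so we give a full proof.

*Proof of Theorem 2.4.* Let $L>0$ be as in (3.2), and put $\Lambda=\lambda_2(1+\lambda_1')/2$ and $\varepsilon=L/100$. Write $B_{[a,b)}$ and $c_{[a,b)}$ for the ordered products of $B_z(\theta+n\Phi)$ and $c(\theta+n\Phi)$ over $a\le n<b$. For $z\in\Sigma$, the exponent of $B_z$ is $\log\Lambda$, and $\int\log|c|=\log\Lambda-L$. By (3.3) and compactness, uniformly in $\theta$ and $z\in\Sigma$,
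$$\|B_{[a,b)}\|\le C(\Lambda e^{\varepsilon})^{b-a},\qquad|c_{[a,b)}|\le C(\Lambda e^{\varepsilon-L})^{b-a}.\tag{6.1}$$

Let $m$ be large. Choose $i$ with $q_i\le m/2<q_{i+1}$, and set
$$\ell=q_i\lfloor m/(2q_i)\rfloor\in(m/4,m/2],\qquad k=2\ell-1 .$$
Call $\theta$ *good* if $c$ does not vanish on its orbit and $\|2\theta+n\Phi\|_{\mathbb T}\ge e^{-\varepsilon m}$ for all $|n|\le3m$. The other phases have measure at most $Cme^{-\varepsilon m}$. Fix a good $\theta$ and $z\in\Sigma$.

**Step 1: A polynomial.** Let $N_X=N(-\lambda_1',z)$, and let $P(a)$ be the $(1,2)$ entry of $N_X^{-1}B_{[a,a+k)}$. This matrix is an alternating product of $k$ factors $N(\alpha_{2n},1)$ and $k-1$ factors $N_X$.

Each factor is fixed by the map $M\mapsto\sigma_1M^\top\sigma_1$. This map reverses products and preserves the $(1,2)$ entry. Hence $P(a)$ is an even trigonometric polynomial in $y_a=\theta+(a+\ell-1)\Phi$. That is, $P(a)=p(2\cos2\pi y_a)$ for a polynomial $p$ of degree $k$. Since $\lambda_1'>0$, the leading coefficient of $p$ has modulus
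$$(\lambda_2/2)^k\,|(N_X^{k-1})_{12}|=(\lambda_2/2)^k\,\frac{(1+\lambda_1')^{k-1}-(1-\lambda_1')^{k-1}}2\ \ge\ C^{-1}\Lambda^k .$$

**Step 2: A large value.** Let $I_n$ consist of the $\ell$ consecutive integers starting at $n-\lfloor3\ell/2\rfloor$. The set $I_0\cup I_m$ has $k+1$ elements. We claim that
$$\max_{a\in I_0\cup I_m}|P(a)|\ge e^{-3\varepsilon m}\Lambda^k .\tag{6.2}$$

By [AJ, Lemma 9.7], the product of $|2\sin\pi(x+n\Phi)|$ over $q_i$ consecutive integers $n$, with its smallest factor omitted, is at least $q_i^{-C}$. Now take $\ell$ consecutive integers and split them into $\ell/q_i$ such blocks. Since $\ell<q_{i+1}$, the points $x+n\Phi$ are $1/(2q_{i+1})$-separated. So all factors but the smallest are at least $1/q_{i+1}$. The product over the $\ell$ integers, with its smallest factor omitted, is therefore at least
$$(q_i^{C}q_{i+1})^{-\ell/q_i}=e^{-o(m)},$$
because $\beta(\Phi)=0$.

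For $a\in I_0\cup I_m$, the Lagrange denominator is
$$\prod_{a'\ne a}|2\cos2\pi y_a-2\cos2\pi y_{a'}|=\prod_{a'\ne a}|2\sin\pi(y_a-y_{a'})|\,|2\sin\pi(y_a+y_{a'})| .$$
Apply the preceding bound to the differences and to the sums, over $I_0$ and over $I_m$. The smallest nonzero factor among the differences is at least $e^{-o(m)}$, again because $\beta(\Phi)=0$. The smallest factor in each of the two products of sums is at least $e^{-\varepsilon m}$, because $\theta$ is good. So the denominator is at least $e^{-2\varepsilon m-o(m)}$. Lagrange's formula for the leading coefficient of $p$ now gives (6.2).

**Step 3: Decay at one of the two sites.** Let $a\in I_n$, with $n\in\{0,m\}$, attain the maximum in (6.2), and put $b=a+k$. Both $n-a$ and $b-n$ lie in $[m/8-1,\,m]$.

Write $P(a)=\varrho\,\varsigma$, where $\varrho=(\varrho_1,\varrho_2)$ is the first row of $N_X^{-1}B_{[n,b)}$ and $\varsigma$ is the second column of $B_{[a,n)}$. For any solution of (3.1),
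$$P(a)\Psi_n=(\varrho\Psi_n)\,\varsigma+\det(\varsigma,\Psi_n)\,(-\varrho_2,\varrho_1)^\top .$$
By (3.1) and $\det B_z=|c|^2$,
$$|\varrho\Psi_n|\le C|c_{[n,b)}|\,\|\Psi_b\|,\qquad|\det(\varsigma,\Psi_n)|\le|c_{[a,n)}|\,\|\Psi_a\| .$$
Combining these bounds with (6.1) and (6.2) gives
$$\|\Psi_n\|\le Ce^{4\varepsilon m-Lm/8}\big(\|\Psi_a\|+\|\Psi_b\|\big).$$
Whether $n=0$ or $n=m$, it follows that
$$\|\Psi_0\|\,\|\Psi_m\|\le Ce^{-Lm/16}\big(\|\Psi_0\|+\|\Psi_m\|\big)\sum_{|l|\le2m}\|\Psi_l\| .\tag{6.3}$$
The choice of $n,a,b$ does not depend on the solution, so (6.3) also holds for solutions with values in a Hilbert space.

**Step 4: Integration.** The spectral theorem provides a measure $\mu$ on $\Sigma$ and Hilbert-space-valued solutions $\psi(z)$ of $V_\theta\psi=z\psi$ such that
$$\langle\mathbf e_l,f(V_\theta)\mathbf e_{l'}\rangle=\int f(z)\langle\psi_{l'}(z),\psi_l(z)\rangle\,d\mu(z).$$
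In particular, $\int\|\Psi_l\|^2d\mu=2$ for every $l$. By (6.3) and the Cauchy–Schwarz inequality, $\int\|\Psi_0\|\|\Psi_m\|\,d\mu\le Cme^{-Lm/16}$ for good $\theta$. For every $\theta$ this integral is at most $2$.

So its average over $\theta$ decays exponentially in $m$. By covariance, the same holds for any two sites at distance $m$. Finally, $\|\psi_{2l}\|\le\|\Psi_l\|$ and $\|\psi_{2l+1}\|\le C\|\Psi_{l+1}\|$, and the theorem follows. ∎

## 7. Absolutely Continuous Spectrum in the Subcritical Regime

Throughout this section $\lambda_1>\lambda_2$. Thus $\lambda_1>0$, $\lambda_2<1$ and $\sup|\alpha_m|<1$. If $\Phi$ is rational or $\lambda_2=0$, the coefficients are periodic and Theorem 2.1(a) follows from Floquet theory. We therefore assume that $\Phi$ is irrational and $\lambda_2>0$, except in the proof of Theorem 2.3, which also allows $\lambda_2=0$.

### 7.1. Frequencies with $\beta(\Phi)>0$

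*Proof of Theorem 2.3.* Fix $z_0=e^{i\omega_0}\in\Sigma$ and $0<b<\beta(\Phi)$. Let $p/q$ run through large convergents with $|\Phi-p/q|\le e^{-bq}$. Let $\Delta(\omega,\theta)$ be the trace of the $q$-th iterate of $A_{e^{i\omega}}$ over the rotation by $p/q$.

We recall some Floquet theory [S, Sections 11.1–11.2]. For real $\theta$, the function $\Delta(\cdot,\theta)$ is a real trigonometric polynomial of degree $q$ with $2q$ real zeros. The spectrum of the periodic walk is $\{|\Delta(\cdot,\theta)|\le2\}$. It consists of $2q$ bands, on each of which $\Delta$ runs monotonically between $-2$ and $2$. Each band has length at most $\pi/q$. Indeed, it is swept out by an eigenvalue on $q$-periodic sequences when $u$ is replaced by $e^{i\kappa}u$ and $\kappa$ crosses an interval of length $\pi/q$.

**Step 1: Bounds on the discriminant.** By subcriticality, there is $y_0>0$ such that $A_{z_0}(\cdot\pm iy_0)$ has exponent zero. Fix $0<\varepsilon<\min\{y_0,b/10\}$. By (3.3), its stability and the maximum principle, $|\Delta(\omega,\theta)|\le Ce^{\varepsilon q}$ for $|\operatorname{Im}\theta|\le y_0$ and $\omega$ in a fixed complex neighborhood of $\omega_0$.

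By cyclicity of the trace, $\Delta$ is $1/q$-periodic in $\theta$. Cauchy estimates now give, for real $\theta,\theta'$ and real $\omega$ near $\omega_0$,
$$|\partial_\omega\Delta(\omega,\theta)|\le e^{2\varepsilon q},\qquad|\Delta(\omega,\theta)-\Delta(\omega,\theta')|\le Ce^{(\varepsilon-2\pi y_0)q}\to0 .\tag{7.1}$$

**Step 2: A nearby band.** We use the cutoff argument of [AvMS]. Let $\ell=e^{bq/2}$, and choose a unit vector $\psi$ with $\|(V_0-z_0)\psi\|\le1/\ell$. For $\chi_l(n)=\max\{0,1-|n-l|/\ell\}$ we have
$$\sum_l\|\chi_l\psi\|^2\ge C^{-1}\ell,\qquad\sum_l\|(V_0-z_0)\chi_l\psi\|^2\le C/\ell .$$
So some nonzero $\chi_l\psi$ satisfies $\|(V_0-z_0)\chi_l\psi\|\le C\ell^{-1}\|\chi_l\psi\|$.

Near the support of this vector, $V_0$ differs by $O(\ell e^{-bq})$ from the walk with frequency $p/q$ and phase $\theta_1=l(\Phi-p/q)$. Hence $z_0$ lies within $Ce^{-bq/2}$ of a band $\mathcal B$ of that walk. By (7.1), $|\mathcal B|\ge4e^{-2\varepsilon q}$.

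**Step 3: An arc common to all phases.** This step adapts an estimate of Last [La]. Let $\omega_*$ be the zero of $\Delta(\cdot,\theta_1)$ in $\mathcal B$, and let $\omega_*+x_+$ be the right endpoint of $\mathcal B$. Since $\Delta(\cdot,\theta_1)$ is a constant multiple of the product of $\sin\frac{\omega-\omega_i}2$ over its zeros $\omega_i$, the function
$$\varphi(x)=\log|\Delta(\omega_*+x,\theta_1)|-\log x$$
is concave on $(0,x_+]$. Monotonicity of $\Delta$ on $\mathcal B$ gives $\varphi'(x_+)\ge-1/x_+$. Therefore $\varphi(x_+/2)\le\varphi(x_+)+\frac12$, that is, $|\Delta(\omega_*+x_+/2,\theta_1)|\le\sqrt e$. The same argument applies to the left of $\omega_*$.

Let $I$ be the image of $\mathcal B$ under contraction by $\frac12$ about $\omega_*$. Then $|\Delta(\cdot,\theta_1)|\le\sqrt e<2$ on $I$. By (7.1), $I$ lies in the spectrum of the periodic walk at *every* phase. Moreover,
$$e^{-2\varepsilon q}\le|I|\le\pi/q,\qquad\operatorname{dist}(z_0,I)\le2|I| .$$

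**Step 4: Passing to $\Phi$.** By (F2) and Lemma 5.1(c), $\eta_{p/q}=1$ a.e. on $I$. Rescale a fixed smooth bump to obtain $0\le\chi\le1$, supported in $I$, with
$$\int\chi\ge|I|/2,\qquad\sum_n n^2|\hat\chi(n)|\le C|I|^{-2}.$$
Proposition 5.3 and (5.2) give, for large $q$,
$$|\Sigma\cap I|\ge\int\chi\,\eta_\Phi\ge\int\chi\,\eta_{p/q}-Ce^{-bq}|I|^{-2}\ge|I|/4 .$$
Since $|I|\to0$ and $\operatorname{dist}(z_0,I)\le2|I|$, the theorem follows. ∎

The next lemma is the circle version of a theorem of Poltoratski and Remling [PR]. We give a short proof.

**Lemma 7.1.** *Let $\mu$ be a probability measure on a closed, weakly homogeneous set $E\subset\partial\mathbb D$. If $F(z)=\int\frac{\zeta+z}{\zeta-z}d\mu(\zeta)$ has real boundary values a.e. on $E$, then $\mu$ is absolutely continuous.*

*Proof.* Let $\mathsf h_z$ be harmonic measure at $z\in\mathbb D$, and let $\mathcal P$ denote the Poisson integral. Since $|\arg F^{-1/2}|\le\pi/4$, we have $\int|F|^{-1/2}d\mathsf h_z\le\sqrt2\,|F(z)|^{-1/2}$. On $E$, the function $|F|=\operatorname{Re}F$ is the density of $\mu_{\rm ac}$. Hölder's inequality therefore gives
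$$\mathsf h_z(E)^3\le\int_E|F|\,d\mathsf h_z\,\Big(\int|F|^{-1/2}d\mathsf h_z\Big)^2\le\frac{2\,\mathcal P[\mu_{\rm ac}](z)}{|F(z)|}\le\frac{2\,\mathcal P[\mu_{\rm ac}](z)}{\mathcal P[\mu](z)} .$$
By differentiation of measures, the right side tends to zero as $z\to\zeta$ radially, for $\mu_{\rm s}$-a.e. $\zeta$. Weak homogeneity prevents the left side from tending to zero at any $\zeta\in E$. Hence $\mu_{\rm s}=0$. ∎

*Proof of Theorem 2.1(a) when $\beta(\Phi)>0$.* Fix $\theta$ and $m$. By Lemma 3.1, $zf_+f_-=|f_-|^2$ a.e. on $\Sigma$. By (F1), the Carathéodory function of the spectral measure of $\mathbf e_m$ is then real a.e. on $\Sigma$. Theorem 2.3 and Lemma 7.1 show that this measure is absolutely continuous. ∎

### 7.2. Frequencies with $\beta(\Phi)=0$

*Proof of Theorem 2.1(a) when $\beta(\Phi)=0$.* Let $\mu_\theta$ be the sum of the spectral measures of $\delta_0^+$ and $\delta_0^-$ for $V_\theta$. By covariance, it suffices to show that $\mu_\theta$ is absolutely continuous for every $\theta$. Put
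$$\mu^{(b)}=\int_{\mathbb T} e^{-2\pi ib\theta}\mu_\theta\,d\theta\quad(b\in\mathbb Z),\qquad\nu=\mu^{(0)} .$$
Then $|\mu^{(b)}|\le\nu$.

**Step 1: $\mu_\theta\ll\nu$ for every $\theta$.** By (3.4), $\int z^nd\mu_\theta=\sum_be^{2\pi ib\theta}\operatorname{tr}C^n_{0b}$. By (3.5),
$$\int z^nd\mu^{(b)}=\operatorname{tr}C^n_{0b}=\int_{\mathbb T}\operatorname{tr}\big[(V^\sharp_{\theta'})^{-n}(b,0)\big]\,d\theta'.\tag{7.2}$$
Theorem 2.4 applies to $V^\sharp$. Together with (7.2), it shows that $\mu^{(b)}$ has total variation at most $Ce^{-\gamma|b|}$. So for each $\theta$, the series $\sum_be^{2\pi ib\theta}\mu^{(b)}$ converges in total variation. Its sum has the same moments as $\mu_\theta$, and hence equals $\mu_\theta$. Thus $\mu_\theta\ll\nu$.

**Step 2: The transfer matrices are bounded $\nu$-a.e.** Let
$$\mathfrak E=\{z\in\partial\mathbb D:\ \sup_{n,\theta}\|A_z^n(\theta)\|<\infty\}.$$
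By Theorem 2.4, $\sum_m\sup_{\|f\|_\infty\le1}\|f(V^\sharp_{\theta'})(m,0)\|<\infty$ for a.e. $\theta'$. For such $\theta'$, the vectors $\delta_0^\pm$ have precompact orbits under $V^\sharp_{\theta'}$, so their spectral measures are pure point. Their projections onto eigenspaces belong to $\ell^1$.

Let $V^\sharp_{\theta'}\phi=\bar z\phi$ with $0\ne\phi\in\ell^1$, and put $f(\theta)=K\sum_n\phi_ne^{2\pi in\theta}$. By the first identity in (3.5), the sequence $\psi_n=e^{-2\pi in\theta'}f(\theta+n\Phi)$ solves $V_\theta\psi=z\psi$ for every $\theta$. By (3.1), we obtain a continuous $\Psi:\mathbb T\to\mathbb C^2$, not identically zero, with
$$\Psi(\theta+\Phi)=e^{2\pi i\theta'}c(\theta)^{-1}B_z(\theta)\Psi(\theta).$$

If its current $|\Psi_1|^2-|\Psi_2|^2$ vanishes, then $e^{4\pi i\theta'}\bar c/c$ is a coboundary by Lemma 3.2(a). This condition does not involve $z$. Any two values of $2\theta'$ that satisfy it differ by an element of $\mathbb Z+\Phi\mathbb Z$. So it holds for at most countably many $\theta'$, and we discard them.

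For the remaining $\theta'$, the matrix $Z=[\Psi,\ \sigma_1\overline\Psi]$ is continuous, and its determinant is the nonzero current. Since $A_z\in\mathrm{SU}(1,1)$ commutes with $\Psi\mapsto\sigma_1\overline\Psi$, the matrix $Z(\theta+\Phi)^{-1}A_z(\theta)Z(\theta)$ is diagonal and unitary. Hence $z\in\mathfrak E$.

By (7.2) with $b=0$, the measure $\nu$ is the image under $z\mapsto\bar z$ of the averaged spectral measure of $V^\sharp$. It follows that $\nu(\partial\mathbb D\setminus\mathfrak E)=0$.

By Steps 1 and 2, every $\mu_\theta$ is carried by $\mathfrak E$. By (F4), it is absolutely continuous. ∎
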